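\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}

\title[Normalized Born--Infeld ground states]{A short proof of the existence of normalized Born--Infeld ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mederski and Zeng on the mass threshold for action ground states of
\[
-\operatorname{div}\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)+\mu u=f(u)\ \text{ in }\RN,
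\qquad \irn|u|^2\,dx=2m^2,
\]
under their original assumptions. We regard the frequency as a functional of $u$ and minimize a single functional with no mass constraint. Minimizers are found by rearrangement and the Arzel\`a--Ascoli theorem, and their mass is determined by one differentiation along dilations. The proof needs no profile decomposition, no differentiability of the ground state level and no elliptic regularity theory. The $L^2$-subcritical case and the description of the energy ground states follow as well.
\end{abstract}

\maketitle

\section{Introduction}

The Born--Infeld operator arises in nonlinear electrostatics and as the mean curvature operator of spacelike graphs in the Lorentz--Minkowski space. Its energy is finite only on $1$-Lipschitz functions, and it is not smooth on any natural function space. We consider the normalized problem
\begin{equation}\label{eq}
\begin{cases}
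-\operatorname{div}\Big(\dfrac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)+\mu u=f(u)\qquad\text{in }\RN,\quad N\ge3,\\[4mm]
\displaystyle\irn|u|^2\,dx=2m^2,
\end{cases}
\end{equation}
in which $m>0$ is given and the frequency $\mu>0$ is to be found.

At a fixed frequency, ground states were constructed by Bieganowski, Ikoma and Mederski \cite{BIM}, using the regularity theory of Byeon, Ikoma, Malchiodi and Mari \cite{BIMM}. Problem \eqref{eq} with an $L^2$-subcritical power was solved by Baldelli, Mederski and Pomponio \cite{BMP}. Mederski and Zeng \cite{MZ1} then treated the $L^2$-critical and supercritical cases, and determined which masses are carried by action ground states. Their work builds on the action approach to Schr\"odinger equations \cite{DST,DDGS} and on the Lagrangian formulation of \cite{HT}. The purpose of this paper is to give a simpler proof of their results.

The assumptions are those of \cite{MZ1}:
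\begin{enumerate}[label={\rm (F\arabic*)}]
\item $f\in C^1(\R)$ and $f(0)=f'(0)=0$;
\item $f(s)/|s|$ is strictly increasing on $\R\setminus\{0\}$;
\item $f(s)/s\to+\infty$ as $|s|\to\infty$;
\item there is $p\in(2,2^*)$, where $2^*=\frac{2N}{N-2}$, such that
\[
0<\liminf_{s\to0}\frac{f(s)}{|s|^{p-2}s}\le\limsup_{s\to0}\frac{f(s)}{|s|^{p-2}s}<\infty .
\]
\end{enumerate}
In particular, $f$ need not be odd and may grow arbitrarily fast. We write $p_c:=2+\frac4N$.

\subsection{Variational framework}

Let $\D:=\{u\in H^1(\RN):\|\nabla u\|_\infty\le1\}$ and $\D_0:=\D\setminus\{0\}$. Put $j(r):=1-\sqrt{1-r^2}$, $F(s):=\int_0^sf(t)\,dt$ and
\[
\Psi(u):=\irn j(|\nabla u|)\,dx,\qquad \rho(u):=\frac12\|u\|_2^2 .
\]
The \emph{energy}, the \emph{action} and the mass sphere are
\[
\cE(u):=\Psi(u)-\irn F(u)\,dx,\qquad I_\mu:=\cE+\mu\rho,\qquad \cS_m:=\{u\in\D:\rho(u)=m^2\}.
\]
A \emph{solution} of \eqref{eq} is a pair $(\mu,u)\in(0,\infty)\times\cS_m$ such that $u$ is a critical point of $I_\mu$ in the sense of Szulkin \cite{S}, that is,
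\begin{equation}\label{critical}
\Psi(w)-\Psi(u)\ge\irn\big(f(u)-\mu u\big)(w-u)\,dx\qquad\text{for all }w\in\D .
\end{equation}
(In \cite{MZ1}, $w$ ranges over a Banach space containing $\D$, with $\Psi=+\infty$ outside $\D$. This is the same condition.) We shall also prove that the solutions below are classical and satisfy $\|\nabla u\|_\infty<1$.

The Nehari--Poho\v zaev functional is
\begin{gather*}
M_\mu(u):=\Psi(u)-\irn H_\mu(u)\,dx,\\
H_\mu(s):=G(s)-\frac{N+2}{2N}\mu s^2,\qquad G(s):=F(s)+\frac1Nf(s)s .
\end{gather*}
For $\mu>0$ set
\begin{gather*}
\cM_\mu:=\{u\in\D_0:M_\mu(u)=0\},\qquad a(\mu):=\inf_{\cM_\mu}I_\mu,\\
\cC(\mu):=\{u\in\cM_\mu:I_\mu(u)=a(\mu)\}.
\end{gather*}
The elements of $\cC(\mu)$ are the \emph{action ground states}. The name reflects the fact, not needed here, that $\cM_\mu$ contains every nontrivial critical point of $I_\mu$ \cite[Lemma 2.3]{BIM}. Finally, let
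\[
c_-(\mu):=\inf_{\cC(\mu)}\rho,\qquad c_+(\mu):=\sup_{\cC(\mu)}\rho,\qquad b_m(\mu):=a(\mu)-\mu m^2 .
\]

\subsection{Main results}

The following three statements are \cite[Theorems 1.1--1.3]{MZ1}. The first is the main one. \emph{Constant sign} means that $u>0$ everywhere or $u<0$ everywhere.

\begin{theorem}\label{thm main}
Let {\rm(F1)--(F4)} hold with $p_c\le p<2^*$. The number $c_*:=\inf_{\mu>0}c_-(\mu)$ is positive, and the infimum is attained when $p>p_c$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $m^2<c_*$, or if $m^2=c_*$ and the infimum is not attained, then $\cC(\mu)\cap\cS_m=\emptyset$ for all $\mu>0$.
\item If $m^2=c_*=c_-(\mu_0)$, then \eqref{eq} has a radial solution $(\mu_0,u)$ of constant sign with $u\in\cC(\mu_0)$. It satisfies $\cE(u)=b_m(\mu_0)\ge0$, with strict inequality when $p>p_c$.
\item If $m^2>c_*$, then $c_-(\mu)=c_+(\mu)=m^2$ for some $\mu>0$, and \eqref{eq} has a radial solution $(\mu,u)$ of constant sign with $u\in\cC(\mu)$ and $\cE(u)=b_m(\mu)$.
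\end{enumerate}
For odd $f$, the solutions in {\rm(ii)} and {\rm(iii)} can be chosen positive.
\end{theorem}

\begin{theorem}\label{thm sub}
Let {\rm(F1)--(F4)} hold with $2<p<p_c$, and let $m>0$. Then $c_-(\mu)=c_+(\mu)=m^2$ for some $\mu>0$, and \eqref{eq} has a radial solution $(\mu,u)$ of constant sign with $\cE(u)=b_m(\mu)=\min_{(0,\infty)}b_m<0$. For odd $f$ it can be chosen positive.
\end{theorem}

An \emph{energy ground state} is a minimizer for $e_m:=\inf_{\cS_m}\cE$.

\begin{theorem}\label{thm energy}
Let {\rm(F1)--(F4)} hold, and let $m>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $e_m=\inf_{\mu>0}b_m(\mu)$. As a function of $m^2$, this level is concave and nonincreasing.
\item The set of energy ground states is the union of the sets $\cC(\mu)$ over the global minimum points $\mu$ of $b_m$. Thus $e_m$ is attained exactly when such a point exists. At each such point $c_-(\mu)=c_+(\mu)=m^2$, and every $u\in\cC(\mu)$ solves \eqref{eq}, has constant sign and is radial about some point.
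\item If $p<p_c$, then $e_m$ is negative and attained. If $p\ge p_c$, then $r_e:=\inf_{\mu>0}a(\mu)/\mu$ lies in $[c_*,\infty)$. For $m^2>r_e$, $e_m$ is negative and attained. For $m^2\le r_e$, $e_m=0$, and it is attained exactly when $m^2=r_e$ and the infimum $r_e$ is attained. If $p>p_c$, then $r_e$ is attained and $c_*<r_e$.
\end{enumerate}
\end{theorem}

The proof in \cite{MZ1} starts from the existence, sign and regularity of ground states at fixed frequency \cite{BIM,BIMM}. It uses a profile decomposition to show that these are strongly compact as the frequency varies, computes the one-sided derivatives of $a$, and estimates $a$ and $c_-$ at both ends of $(0,\infty)$. Symmetry is derived from the Brothers--Ziemer theorem \cite{BZ}. The sequel \cite{MZ2}, which treats $p\ge2^*$, takes over this fixed frequency theory, see \cite[Proposition 2.3]{MZ2}.

Our proof goes as follows. Every $u\in\D_0$ satisfies $M_\mu(u)=0$ for exactly one real number $\mu=\omega(u)$. Let $\cQ(u)$ be the action of $u$ at this frequency. Along the dilations $tu(\cdot/t)$ one has $d\cQ=\rho\,d\omega$, and hence
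\[
J_m:=\cQ-m^2\omega\qquad\text{satisfies}\qquad dJ_m=(\rho-m^2)\,d\omega .
\]
So the mass constraint holds automatically at an interior minimizer of $J_m$ on the set $\{\omega\ge\lambda\}$. To find a minimizer it suffices to pass to a limit in which $\omega$ does not drop and $\cQ$ does not rise. No strong convergence is required, and rearrangement, the Arzel\`a--Ascoli theorem and Fatou's lemma are enough. The same limit passage produces the ground states at fixed frequency and shows that $c_*$ is attained. Since the minimizers are radial from the start, their regularity follows from an explicit formula. Apart from basic real analysis, we use only the Sobolev inequality and the P\'olya--Szeg\H o inequality \eqref{PS}.

Several ingredients come from earlier work. The dilations, the set $\cM_\mu$ and the use of rearrangement on it are from \cite{BIM}. From \cite{MZ1} we keep the idea of minimizing $b_m$ on a half-line, the bounds \eqref{amplitude}, the test functions of Lemma \ref{small} and the comparison of $e_m$ with $b_m$. The functionals $\omega$ and $\cQ$ also occur there as auxiliary quantities, and $\omega$ is a nonlinear Rayleigh quotient in the sense of Il'yasov \cite{Il}. The treatment of minimizing sequences is modelled on Berestycki and Lions \cite{BL}. The bound $c_*>0$ is proved as in \cite[Lemma 3.2 and Remark 3.3]{MZ2}. Further attributions are given in the appendices.

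Section \ref{sec action} solves the minimization problem, and Section \ref{sec proofs} deduces the theorems. Appendix \ref{sec equation} checks that the minimizers solve the equation. Appendix \ref{sec symmetry} is used only for Theorem \ref{thm energy}(ii).

\smallskip
\noindent{\bf Notation.} Positive constants are denoted by $c$ and $C$. We call $u$ \emph{monotone} if $u(x)=\pm W(|x|)$ with $W\ge0$ nonincreasing. For $0\le v\in\D$, $v^*$ is the Schwarz rearrangement, and for $v\le0$ we put $v^*:=-(-v)^*$. Thus $v^*$ is monotone and equimeasurable with $v$. The P\'olya--Szeg\H o inequality \cite[Chapter 3]{Bae} states that
\begin{equation}\label{PS}
\|\nabla v^*\|_q\le\|\nabla v\|_q\qquad\text{for }1\le q\le\infty .
\end{equation}
Since $j(r)=\sum_{k\ge1}\alpha_kr^{2k}$ on $[0,1]$ with $\alpha_k>0$, it gives $v^*\in\D$ and $\Psi(v^*)\le\Psi(v)$.

\section{Action ground states and their mass}\label{sec action}

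Only (F1)--(F3) are assumed in this section. Its goal is the following result.

\begin{theorem}\label{selection}
For all $m,\lambda>0$, the function $b_m$ has a minimum point on $[\lambda,\infty)$. Every such point $\mu$ satisfies $c_-(\mu)\ge m^2$. If $\mu>\lambda$, then $c_-(\mu)=c_+(\mu)=m^2$.
\end{theorem}

By (F1) and (F2), the quotient $f(s)/s$ tends to $0$ at the origin and increases with $|s|$ on each half-line. The same is true of $F(s)/s^2=\int_0^1\tau\frac{f(\tau s)}{\tau s}\,d\tau$, and hence of $G(s)/s^2$. This formula also shows that $K(s):=\frac12f(s)s-F(s)\ge0$. On bounded intervals, $f$ and $G'$ are $O(|s|)$. This justifies the differentiations under the integral sign below, since functions in $\D$ are bounded by \eqref{amplitude}.

For $u\in\D_0$ define
\begin{align*}
\omega(u)&:=\frac{N}{(N+2)\rho(u)}\Big(\irn G(u)\,dx-\Psi(u)\Big),\\
\cQ(u)&:=\cE(u)+\omega(u)\rho(u)=\frac2{N+2}\Big(\Psi(u)+\irn K(u)\,dx\Big)>0 .
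\end{align*}
Then $M_\mu=\frac{N+2}N(\mu-\omega)\rho$. Consequently $\cM_\mu=\{\omega=\mu\}$, and $I_\mu=\cQ$ on this set.

Let $u\in\D$. We have $\frac12\|\nabla u\|_2^2\le\Psi(u)\le\|\nabla u\|_2^2$. Moreover, $|u|\ge\frac12|u(x)|$ on the ball of radius $\frac12|u(x)|$ about any point $x$, so that $\|u\|_\infty^{N+q}\le C\|u\|_q^q$ for $q=2$ and $q=2^*$. With the Sobolev inequality we obtain, for $u\in\D_0$,
\begin{equation}\label{amplitude}
\|u\|_\infty^{N+2}\le C\rho(u),\qquad
\|u\|_\infty^N\le C\|u\|_{2^*}^2\le C\|\nabla u\|_2^2\le C\cQ(u).
\end{equation}
Since $F$ and $G$ are $O(s^2)$ on bounded intervals, the first inequality shows that
\begin{equation}\label{bounded mass}
\cE(u)\ge-C_L\quad\text{and}\quad\omega(u)\le C_L\qquad\text{whenever }0<\rho(u)\le L .
\end{equation}

For $t>0$ put $u_t(x):=tu(x/t)$. This dilation preserves $\D_0$, and $\rho(u_t)=t^{N+2}\rho(u)$.

\begin{lemma}\label{dilations}
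Let $u\in\D_0$. The function $t\mapsto\omega(u_t)$ has a positive derivative and maps $(0,\infty)$ onto $\R$, and
\begin{equation}\label{key}
\frac d{dt}\cQ(u_t)=\rho(u_t)\,\frac d{dt}\omega(u_t).
\end{equation}
Moreover:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $u\in\cM_\mu$, then $I_\mu(u_t)\le\cQ(u)$ for all $t>0$;
\item if $\omega(u)\ge\mu>0$, then $\cQ(u)\ge a(\mu)$, with equality only if $u\in\cC(\mu)$;
\item $a$ is nonnegative, nondecreasing and upper semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of variables gives
\[
\omega(u_t)=\frac N{(N+2)\rho(u)}\Big(\irn\frac{G(tu)}{t^2}\,dx-\frac{\Psi(u)}{t^2}\Big).
\]
The integral is nondecreasing in $t$, and it tends to $\infty$ as $t\to\infty$ by (F3). Since $\Psi(u)>0$, the first assertion follows. Next, $\cE(u_t)=t^N\big(\Psi(u)-\irn F(tu)\,dx\big)$, so
\[
\frac d{dt}\cE(u_t)=Nt^{N-1}\Big(\Psi(u)-\irn G(tu)\,dx\Big)=-\omega(u_t)\,\frac d{dt}\rho(u_t).
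\]
This gives \eqref{key}. It also gives $\frac d{dt}I_\mu(u_t)=(\mu-\omega(u_t))\frac d{dt}\rho(u_t)$, which proves (a).

By \eqref{key}, $\cQ(u_t)$ is strictly increasing in $t$. If $\omega(u)\ge\mu$, then $u_t\in\cM_\mu$ for some $t\le1$. This proves (b), and (b) shows that $a$ is nondecreasing. Finally, let $u\in\cM_\mu$ and $t>1$. Then $\omega(u_t)>\mu$, so $\limsup_{\nu\to\mu}a(\nu)\le\cQ(u_t)$ by (b). Letting $t\to1$ and taking the infimum over $u$ completes the proof of (c).
\end{proof}

We next replace a given $u\in\D_0$ by a monotone function. Let $\mu=\omega(u)$. The values of $M_\mu$ at $\max\{u,0\}$ and $\min\{u,0\}$ add up to $M_\mu(u)=0$. Hence one of these two functions, say $v$, satisfies $v\ne0$ and $M_\mu(v)\le0$, that is, $\omega(v)\ge\mu$. Set $u^\sharp:=v^*$. Since $K\ge0$ and $\Psi(v^*)\le\Psi(v)$,
\begin{equation}\label{sharp}
\omega(u^\sharp)\ge\omega(u),\qquad \cQ(u^\sharp)\le\cQ(v)\le\cQ(u),\qquad \rho(u^\sharp)\le\rho(u).
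\end{equation}

The following lemma is the only compactness argument in the paper.

\begin{lemma}\label{compactness}
Let $(u_n)\subset\D_0$ be such that $\omega(u_n)\to\mu>0$ and $(\cQ(u_n))$ is bounded. Then there is a monotone $u\in\D_0$ with
\[
\omega(u)\ge\mu,\qquad\cQ(u)\le\limsup_{n\to\infty}\cQ(u_n),\qquad\rho(u)\le\limsup_{n\to\infty}\rho(u_n).
\]
\end{lemma}

\begin{proof}
Put $\mu_n:=\omega(u_n)$ and $v_n:=u_n^\sharp$. By \eqref{sharp},
\begin{equation}\label{relaxed}
0<\Psi(v_n)\le\irn H_{\mu_n}(v_n)\,dx .
\end{equation}
By \eqref{amplitude} and \eqref{sharp}, the norms $\|v_n\|_\infty$, $\|v_n\|_{2^*}$ and $\|\nabla v_n\|_2$ are bounded. As $v_n$ is monotone, $|v_n(x)|^{2^*}\le C|x|^{-N}$. By the Arzel\`a--Ascoli theorem, along a subsequence, $v_n$ converges uniformly on $\RN$ to a monotone $1$-Lipschitz function $u$, and $\nabla v_n\rightharpoonup\nabla u$ in $L^2$. Convexity gives $\Psi(u)\le\liminf\Psi(v_n)$.

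Since $G(s)=o(s^2)$ at the origin, there is $\delta>0$ such that $H_{\mu_n}(s)\le-\frac\mu4s^2$ for $|s|\le\delta$ and $n$ large. Then \eqref{relaxed} forces $\|v_n\|_\infty>\delta$, so $u\ne0$. Fix a ball outside which $|v_n|\le\delta$ for all $n$. Using uniform convergence in this ball and Fatou's lemma outside it, we get from \eqref{relaxed}
\[
\Psi(u)\le\limsup_{n\to\infty}\irn H_{\mu_n}(v_n)\,dx\le\irn H_\mu(u)\,dx .
\]
Outside the ball $H_\mu(u)\le-\frac\mu4u^2$, so this inequality implies $u\in L^2$. Thus $u\in\D_0$ and $M_\mu(u)\le0$, that is, $\omega(u)\ge\mu$. The other two inequalities follow from \eqref{sharp}, Fatou's lemma and $\Psi(u)\le\liminf\Psi(v_n)$.
\end{proof}

\begin{corollary}\label{ground states}
Let $\mu>0$. Then $\cC(\mu)\ne\emptyset$. If $\mu_n\to\mu$ and $u_n\in\cC(\mu_n)$, there is a monotone $u\in\cC(\mu)$ with $\rho(u)\le\limsup\rho(u_n)$. In particular, some monotone $u\in\cC(\mu)$ has $\rho(u)=c_-(\mu)$.
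\end{corollary}

\begin{proof}
Apply Lemma \ref{compactness} to a minimizing sequence for $a(\mu)$, or to the given sequence $(u_n)$. In both cases $\limsup\cQ(u_n)\le a(\mu)$, in the second one by Lemma \ref{dilations}(c). The resulting $u$ lies in $\cC(\mu)$ by Lemma \ref{dilations}(b). For the last assertion take $\mu_n=\mu$ and $\rho(u_n)\to c_-(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
Let $J_m:=\cQ-m^2\omega$. Then $b_m(\mu)=\inf_{\cM_\mu}J_m$, and the minimizers form the set $\cC(\mu)$. So we have to minimize $J_m$ on $\Omega:=\{u\in\D_0:\omega(u)\ge\lambda\}$.

Given $u\in\Omega$, choose $t$ with $\rho(u_t)=m^2+1$. By Lemma \ref{dilations}(a) and \eqref{bounded mass},
\[
J_m(u)\ge I_{\omega(u)}(u_t)-m^2\omega(u)=\cE(u_t)+\omega(u)\ge\omega(u)-C .
\]
Hence $\omega$, and therefore $\cQ$, is bounded along a minimizing sequence. Lemma \ref{compactness}, applied to a subsequence along which $\omega$ converges, yields a minimizer of $J_m$ on $\Omega$. Its frequency minimizes $b_m$ on $[\lambda,\infty)$.

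Now let $\mu$ be any minimum point of $b_m$ on $[\lambda,\infty)$, and let $u\in\cC(\mu)$. Then $u$ minimizes $J_m$ on $\Omega$, and \eqref{key} gives
\[
\frac d{dt}J_m(u_t)\Big|_{t=1}=\big(\rho(u)-m^2\big)\,\frac d{dt}\omega(u_t)\Big|_{t=1},
\]
where the last factor is positive. Since $u_t\in\Omega$ for $t\ge1$, we get $\rho(u)\ge m^2$. If $\mu>\lambda$, then $u_t\in\Omega$ for all $t$ near $1$, and so $\rho(u)=m^2$.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}

From now on (F4) is assumed as well.

\subsection{Two estimates}

\begin{lemma}\label{small}
As $\mu\to0^+$, we have $a(\mu)\to0$. If $p<p_c$, then also $a(\mu)/\mu\to0$.
\end{lemma}

\begin{proof}
By (F4), $G(s)\ge c_0s^p$ and $K(s)\le Cs^p$ for small $s\ge0$, with some $c_0>0$. Fix $0\le\phi\in C_c^\infty(\RN)$ with $\|\nabla\phi\|_2^2<c_0\|\phi\|_p^p$. Any nonzero $\phi\ge0$ has this property once it is replaced by $\phi(\cdot/R)$ with $R$ large. For small $\eps>0$ the function $v(x):=\eps\phi(\eps^{(p-2)/2}x)$ lies in $\D_0$. With $\sigma:=p-\frac N2(p-2)$,
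\[
\|\nabla v\|_2^2=\eps^\sigma\|\nabla\phi\|_2^2,\qquad\|v\|_p^p=\eps^\sigma\|\phi\|_p^p,\qquad\rho(v)=\eps^{\sigma-(p-2)}\rho(\phi).
\]
Hence $\omega(v)\ge c\eps^{p-2}$ and $\cQ(v)\le C\eps^\sigma$. Lemma \ref{dilations}(b) gives $a(c\eps^{p-2})\le C\eps^\sigma$. It remains to note that $\sigma>0$ because $p<2^*$, and that $\sigma>p-2$ when $p<p_c$.
\end{proof}

\begin{lemma}\label{threshold}
If $p\ge p_c$, then $c_*>0$. If $p>p_c$, then for every $L>0$ the set $\{\mu>0:c_-(\mu)<L\}$ is contained in a compact subinterval of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $u\in\cC(\mu)$ with $\rho(u)<L$. All constants in this proof may depend on $L$. By \eqref{amplitude}, $\|u\|_\infty\le C$, so $G(u)\le C|u|^p$ by (F4). Since $\omega(u)>0$, the H\"older and Sobolev inequalities give
\begin{align*}
\frac12\|\nabla u\|_2^2\le\Psi(u)<\irn G(u)\,dx
&\le C\|u\|_\infty^{p-p_c}\,\|u\|_2^{4/N}\,\|u\|_{2^*}^2\\
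&\le C\|u\|_\infty^{p-p_c}\,\rho(u)^{2/N}\,\|\nabla u\|_2^2 .
\end{align*}
Thus $\|u\|_\infty^{p-p_c}\rho(u)^{2/N}\ge c$. Taking $L=1$ we obtain $c_*>0$.

If $p>p_c$, we also obtain $\|u\|_\infty\ge c$, so that $a(\mu)=\cQ(u)\ge c$ by \eqref{amplitude}. Lemma \ref{small} then bounds $\mu$ away from zero, and $\mu=\omega(u)\le C$ by \eqref{bounded mass}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm main}--\ref{thm energy}}

We shall use the following observation.
\begin{itemize}
\item[$(\ast)$] \emph{If $c_-(\mu)=m^2$, then \eqref{eq} has a radial solution $(\mu,u)$ of constant sign, positive if $f$ is odd, with $u\in\cC(\mu)$ and $\cE(u)=b_m(\mu)$.}
\end{itemize}
Indeed, Corollary \ref{ground states} provides a monotone $u\in\cC(\mu)\cap\cS_m$. By Lemma \ref{equation} it is a solution of constant sign, and $\cE(u)=I_\mu(u)-\mu m^2=b_m(\mu)$. If $f$ is odd, then $-u\in\cC(\mu)\cap\cS_m$ too.

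\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{threshold}, $c_*>0$. Let $p>p_c$, and take $u_n\in\cC(\mu_n)$ with $\rho(u_n)\to c_*$. By the same lemma we may assume that $\mu_n\to\mu>0$. Corollary \ref{ground states} gives $c_-(\mu)\le c_*$, so $c_*$ is attained.

(i) If $u\in\cC(\mu)\cap\cS_m$, then $m^2\ge c_-(\mu)\ge c_*$. This excludes both cases.

(iii) Choose $\lambda$ with $c_-(\lambda)<m^2$, and let $\mu$ minimize $b_m$ on $[\lambda,\infty)$. By Theorem \ref{selection}, $c_-(\mu)\ge m^2$, so $\mu\ne\lambda$. The same theorem now gives $c_-(\mu)=c_+(\mu)=m^2$, and $(\ast)$ applies.

(ii) In view of $(\ast)$, it suffices to prove that, for every $\mu>0$,
\begin{equation}\label{linear}
a(\mu)\ge c_*\mu,\quad\text{with strict inequality if }p>p_c .
\end{equation}
Let $0<\ell^2<c_*$. For any $\lambda>0$, Theorem \ref{selection} shows that the minimum of $b_\ell$ on $[\lambda,\infty)$ is attained at $\lambda$, since a minimum point $\mu>\lambda$ would have $c_-(\mu)=\ell^2<c_*$. So $b_\ell$ is nondecreasing. Letting $\ell^2\to c_*$, we see that $\mu\mapsto a(\mu)-c_*\mu$ is nondecreasing. It tends to $0$ as $\mu\to0^+$, so it is nonnegative.

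If this function vanishes at some $\bar\mu$, then every $\mu\in(0,\bar\mu]$ is a global minimum point of it. Theorem \ref{selection}, with $m^2=c_*$ and $\lambda=\mu/2$, gives $c_-(\mu)=c_*$ for all these $\mu$. For $p>p_c$ this contradicts Lemma \ref{threshold}.
\end{proof}

For the remaining two theorems we need one more consequence of Theorem \ref{selection}.
\begin{itemize}
\item[$(\ast\ast)$] \emph{If $b_m$ takes a negative value, then it has a global minimum point. Every global minimum point $\mu$ satisfies $c_-(\mu)=c_+(\mu)=m^2$.}
\end{itemize}
Indeed, $b_m\ge-m^2\lambda$ on $(0,\lambda]$. So if $\inf b_m<0$ and $\lambda$ is small, the minimum on $[\lambda,\infty)$ is global. For the second statement take $\lambda=\mu/2$.

\begin{proof}[Proof of Theorem \ref{thm sub}]
By Lemma \ref{small}, $b_m(\mu)<0$ for small $\mu$. Apply $(\ast\ast)$ and $(\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm energy}]
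(i) Let $u\in\cC(\mu)$, and choose $t$ with $u_t\in\cS_m$. By Lemma \ref{dilations}(a), $\cE(u_t)=I_\mu(u_t)-\mu m^2\le b_m(\mu)$. With Lemma \ref{small} this gives $e_m\le\inf b_m\le0$. Conversely, if $u\in\cS_m$ and $\cE(u)\le0$, then $m^2\omega(u)=\cQ(u)-\cE(u)>0$, and
\begin{equation}\label{duality}
\cE(u)=J_m(u)\ge b_m(\omega(u)),\quad\text{with equality only if }u\in\cC(\omega(u)).
\end{equation}
Hence $e_m=\inf b_m$, which is an infimum of decreasing affine functions of $m^2$.

(ii) If $u$ is an energy ground state, then \eqref{duality} and (i) show that $\omega(u)$ minimizes $b_m$ and that $u\in\cC(\omega(u))$. Conversely, if $\mu$ minimizes $b_m$, then $\cC(\mu)\subset\cS_m$ by $(\ast\ast)$, and $\cE=b_m(\mu)=e_m$ on $\cC(\mu)$. The remaining assertions follow from Lemma \ref{equation} and Theorem \ref{symmetry}.

(iii) The case $p<p_c$ follows from (i), (ii) and Theorem \ref{thm sub}. Let $p\ge p_c$. By \eqref{linear}, $c_*\le r_e<\infty$. If $m^2>r_e$, then $b_m$ takes a negative value, and $(\ast\ast)$ applies. If $m^2\le r_e$, then $b_m\ge0$, so $e_m=0$. In this case $b_m(\mu)=0$ exactly when $a(\mu)/\mu=m^2=r_e$, and (ii) gives the criterion for attainment.

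Finally, let $p>p_c$ and let $m_n^2$ decrease strictly to $r_e$. By $(\ast\ast)$ there are $\mu_n>0$ and $u_n\in\cC(\mu_n)\cap\cS_{m_n}$ with $\cQ(u_n)<m_n^2\mu_n$. By Lemma \ref{threshold} we may assume that $\mu_n\to\mu>0$. Lemmas \ref{compactness} and \ref{dilations}(b) give $a(\mu)\le r_e\mu$. So $r_e$ is attained, and $r_e>c_*$ by \eqref{linear}.
\end{proof}

\appendix

\section{Ground states solve the equation}\label{sec equation}

Both appendices use only (F1)--(F3). Step 1 below is the argument of Szulkin and Weth \cite{SW}, which was adapted to the Born--Infeld operator in \cite{BIM,MZ0}. Step 2 is a direct version of the regularity result for radial charges of Bonheure, d'Avenia and Pomponio \cite[Theorems 1.4 and 3.2]{BdAP}. Step 3 follows \cite[Lemma B.3]{MZ1}.

\begin{lemma}\label{equation}
Every $u\in\cC(\mu)$ satisfies \eqref{critical}. If in addition $u=\pm W(|\cdot|)$ is monotone, then $u$ is a $C^2$ solution of the equation in \eqref{eq}, and $\|\nabla u\|_\infty<1$. Moreover, $W>0$, $W'<0$ on $(0,\infty)$, and $W'(r)\to0$ as $r\to\infty$.
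\end{lemma}

\begin{proof}
Put $h(s):=f(s)-\mu s$.

\emph{Step 1: the variational inequality.} Let $w\in\D$. For small $\eps>0$ we have $v^\eps:=u+\eps(w-u)\in\D_0$. Choose $t=t(\eps)$ with $(v^\eps)_t\in\cM_\mu$. For each fixed $s>0$, dominated convergence gives $\omega((v^\eps)_s)\to\omega(u_s)$ as $\eps\to0$. These functions increase strictly in $s$, so $t(\eps)\to1$. By Lemma \ref{dilations}(a), $I_\mu((v^\eps)_t)\ge a(\mu)\ge I_\mu(u_t)$. Using the convexity of $\Psi$, we obtain
\[
0\le\frac{I_\mu((v^\eps)_t)-I_\mu(u_t)}{\eps t^N}
\le\Psi(w)-\Psi(u)-t\int_0^1\!\!\irn h(tv^{\tau\eps})(w-u)\,dx\,d\tau .
\]
Letting $\eps\to0$ gives \eqref{critical}.

\emph{Step 2: regularity.} Replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$ if necessary, we may assume that $u=W(|\cdot|)$. Set
\[
Z(r):=r^{1-N}\int_0^rs^{N-1}h(W(s))\,ds,\qquad P:=-\frac Z{\sqrt{1+Z^2}} .
\]
For each $r$, the number $P(r)$ is the unique minimum point of $q\mapsto j(q)+Z(r)q$ on $[-1,1]$. Given $R>0$, let $V$ be the Lipschitz function with $V'=P$ on $(0,R)$ and $V=W$ on $[R,\infty)$. Testing \eqref{critical} with $w=V(|\cdot|)\in\D$ and integrating by parts, we get
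\[
\int_0^R\Big[\big(j(P)+ZP\big)-\big(j(W')+ZW'\big)\Big]r^{N-1}\,dr\ge0 .
\]
Therefore $W'=P$ almost everywhere, and so
\begin{equation}\label{system}
W'=-\frac Z{\sqrt{1+Z^2}},\qquad Z'=h(W)-\frac{N-1}rZ\qquad\text{on }(0,\infty).
\end{equation}
As $r\to0$, both $Z(r)/r$ and $Z'(r)$ tend to $h(W(0))/N$. Hence $W\in C^2([0,\infty))$ and $W'(0)=0$, so that $u\in C^2(\RN)$. Since $W'/\sqrt{1-W'^2}=-Z$, the system \eqref{system} is the equation in \eqref{eq} written in polar coordinates.

\emph{Step 3: strict inequalities.} We have $Z\ge0$, because $W'\le0$. Since $W(r)\to0$ and $f'(0)=0$, we have $h(W(r))\le0$ for large $r$. Thus $r^{N-1}Z$ is eventually nonincreasing, and $Z(r)\to0$ as $r\to\infty$. It follows that $\sup|W'|<1$ and $W'(r)\to0$.

Suppose that $Z(r_0)=0$ for some $r_0>0$. Then $r_0$ is a minimum point of $Z$, so $h(W(r_0))=Z'(r_0)=0$. The constant pair $(W(r_0),0)$ solves \eqref{system}, and uniqueness for this system makes $W$ constant. This is impossible for $u\in\D_0$. Hence $W'<0$ on $(0,\infty)$, and so $W>0$.
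\end{proof}

\section{Symmetry of every action ground state}\label{sec symmetry}

The next result is \cite[Theorem B.5]{MZ1}. As in that paper, we reduce it to the equality case of \eqref{PS} for $q=2$. One could then quote \cite{BZ}; see also \cite{FV}. For the smooth, strictly decreasing profile at hand a short argument suffices. It uses the known idea of showing that $|\nabla u|$ is a function of $u$.

\begin{theorem}\label{symmetry}
Every $u\in\cC(\mu)$ is a translate of a monotone element of $\cC(\mu)$.
\end{theorem}

\begin{proof}
By Lemma \ref{dilations}(b), $u^\sharp\in\cC(\mu)$ and $\cQ(u^\sharp)=\cQ(v)=\cQ(u)$ in \eqref{sharp}. Hence $v=u$ and $\Psi(u^*)=\Psi(u)$. As before, we may assume that $u\ge0$. Inequality \eqref{PS} applies to each term of the power series of $j$, so $\|\nabla u^*\|_2=\|\nabla u\|_2$.

Write $u^*=W(|\cdot|)$. By Lemma \ref{equation}, the formulas $g(W(r)):=-W'(r)$ and $g(0):=0$ define a continuous function $g\colon[0,W(0)]\to[0,1)$, which is positive in the open interval. We have $|\nabla u^*|=g(u^*)$, and so $\|g(u)\|_2=\|g(u^*)\|_2=\|\nabla u\|_2$. Let $\Gamma(s):=\int_0^sg$. Since $\Gamma$ is increasing, $\Gamma(u)^*=\Gamma(u^*)$, and \eqref{PS} with $q=1$ gives
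\[
\irn g(u)|\nabla u|\,dx\ge\irn g(u^*)|\nabla u^*|\,dx=\|\nabla u\|_2^2 .
\]
Expanding the square, we find $\irn(|\nabla u|-g(u))^2\,dx\le0$. Thus $|\nabla u|=g(u)$ almost everywhere.

Let $d:=W^{-1}\circ u$, with $d:=\infty$ where $u=0$. Since $(W^{-1})'=-1/g$, the chain rule shows that each truncation $\min\{k,\max\{d,1/k\}\}$, $k\ge1$, is $1$-Lipschitz. The function $u$ is Lipschitz and square integrable, so it attains its maximum $W(0)$ at some point $x_0$. Letting $k\to\infty$ gives $d(x)\le|x-x_0|$, that is, $u\ge u^*(\cdot-x_0)$. These two nonnegative continuous functions have the same $L^2$-norm, so they coincide.
\end{proof}

\end{document}
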